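\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kX}{\mathcal{X}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Global heat kernel estimates]{Global heat kernel estimates for isotropic random walks on affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to multiplicative constants, the transition density $p^n(0,x)$ of every isotropic random walk of finite range on an affine building of reduced type, at all times and at all vertices the walk can reach. For nearest neighbor walks in type $\tilde A_r$, the estimate takes an explicit form, valid in the whole range $|x|\le n$.
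\end{abstract}

\maketitle

\noindent\textbf{A.M.S. classification:} Primary: 51E24; 60B15; 60J10. Secondary: 33C52; 60F10.

\section{Introduction}

On Riemannian symmetric spaces of the noncompact type, the heat kernel has matching upper and lower bounds at all points and all times (Anker and Ji \cite{AJ}, Anker and Ostellari \cite{AO}). For random walks on affine buildings the same question has an additional difficulty: the walk has finite speed, and its behavior changes near the edge of the region it can reach. Homogeneous trees were studied by Lalley \cite{L}. Anker, Schapira and Trojan \cite{AST1,AST2} considered one particular nearest neighbor walk in type $\tilde A_r$. They obtained a global two-sided estimate for $r=2$. For $r\ge3$, the published version \cite{AST2} contains a global upper bound, and a matching lower bound in part of the range. Trojan \cite{T} found asymptotics for all isotropic walks of finite range on all affine buildings, under conditions which limit how fast the velocity $\overline x/n$ may approach the boundary of its range.

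Here we remove all restrictions on $(n,x)$. Our main result, Theorem \ref{main}, is a two-sided estimate for every isotropic walk of finite range, valid whenever $p^n(0,x)>0$. It contains an arithmetic factor $\Theta\le1$, which equals $1$ away from the boundary and cannot be omitted in general. For nearest neighbor walks in type $\tilde A_r$ with arbitrary positive weights, we prove that $\Theta\asymp1$ and compute the polynomial factors (Theorem \ref{thmA}). This gives the estimate for all $|x|\le n$ in every rank. It also shows that the lower bound stated in \cite[Theorem 4.1]{AST1} needs a correction (Remark \ref{correction}). Unlike \cite{T}, we give bounds rather than asymptotics, and we do not treat the non-reduced type $\widetilde{BC}_r$.

As in \cite{AST1,T}, we use the inverse Fourier transform and shift the contour to a saddle point. We then argue by compactness, so our constants are not effective. Along a subsequence, the steps of the shifted walk split into frequent ones, whose expected number tends to infinity, and rare ones. The frequent steps are handled by the stationary phase method, using parabolic subsystems near the walls as in \cite{AJ,T}. The main new point concerns the rare steps. Their contribution is a series with coefficients of both signs, and we use positivity in the Hecke algebras of a chain of parabolic subsystems to show that its negative terms are negligible.

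Section 2 sets up the notation and the positivity properties. Section 3 contains the general estimate and its proof. Section 4 treats nearest neighbor walks in type $\tilde A_r$. We write $f\lesssim g$ if $f\le Cg$ for some constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\section{Preliminaries}

\subsection{Root system}
Let $R$ be a reduced irreducible root system in a Euclidean space $\ka$ of dimension $r$. It has positive roots $R^+$, simple roots $\alpha_i$, simple reflections $r_i$, coroots $\alpha^\vee$ and Weyl group $W$. The basis $(\la_i)$ dual to $(\alpha_i)$ generates the coweight lattice $P$. We write $\mu\preceq\la$ if $\la-\mu\in\sum_i\N\alpha_i^\vee$.

A set $J\subset\{1,\dots,r\}$ defines a subsystem $R_J$, with Weyl group $W_J$, longest element $w_J$ and coroot lattice $Q_J$. A vector $\la$ is \emph{$J$-dominant} if $\ip{\alpha_i}{\la}\ge0$ for all $i\in J$, and \emph{$J$-central} if these numbers vanish. We omit $J$ from the notation when $J=\{1,\dots,r\}$. We put $\deg_J(\sum b_i\alpha_i^\vee)=\sum_{i\notin J}b_i$. Every $W_J$-skew polynomial is divisible by
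$\pi_J(z)=\prod_{\alpha\in R_J^+}\ip{\alpha^\vee}{z}$.
If $w=r_{i_1}\cdots r_{i_l}$ is reduced, the roots $\beta_k=r_{i_1}\cdots r_{i_{k-1}}\alpha_{i_k}$ are positive and
\begin{equation}\label{word}
\la-w\la=\sum_{k=1}^l\ip{\alpha_{i_k}}{\la}\,\beta_k^\vee .
\end{equation}

\subsection{The symmetric Macdonald polynomials}
Let $q_\alpha\ge2$ be the $W$-invariant parameters of the building considered below. We write $e^\la(z)=e^{\ip{\la}{z}}$, the inner product being extended bilinearly. Rational functions are expanded in powers of the $e^{-\alpha_i^\vee}$, and $[e^\la]f$ is the coefficient of $e^\la$ in $f$. For $J$-dominant $\la\in P$, set
$$
\bc_J=\prod_{\alpha\in R_J^+}\frac{1-q_\alpha^{-1}e^{-\alpha^\vee}}{1-e^{-\alpha^\vee}},\qquad
H^J_\la=\frac1{W_{J,\la}(q^{-1})}\sum_{w\in W_J}w(\bc_Je^\la),
$$
where $W_{J,\la}(q^{-1})$ is the Poincar\'e polynomial of the stabilizer of $\la$ in $W_J$. By \cite[\S10]{M}, $H^J_\la$ is an element of $\R[P]^{W_J}$ supported in $(\la+Q_J)\cap\operatorname{conv}(W_J\la)$, and $[e^\la]H^J_\la=1$. Hence the $H^J_\la$ form a basis of $\R[P]^{W_J}$. Clearly $H^J_{\la+\xi}=e^\xi H^J_\la$ if $\xi$ is $J$-central.

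We denote by $[f]^J_\la$ the coordinates of $f$ in this basis. We say that $H^J_\la$ \emph{occurs} in $f$ if $[f]^J_\la\ne0$, and that $f$ is \emph{$J$-positive} if all its coordinates are nonnegative.

Let $J\subset J'$, and let $\la$ be $J'$-dominant with $\ip{\alpha_i}{\la}\ge D\ge1$ for $i\in J'\smallsetminus J$. Each $w\bc_{J'}$ is a power series in the $e^{-\alpha_i^\vee}$, and $\bc_{J'}/\bc_J$ is $W_J$-invariant. Separating the terms $w\in W_J$ and applying \eqref{word} to the others, we get
\begin{equation}\label{split}
H^{J'}_\la=\frac{\bc_{J'}}{\bc_J}\,H^J_\la+\sum_{\beta\succeq0,\ \deg_J\beta\ge D}b_\beta\,e^{\la-\beta},\qquad b_\beta\in\R .
\end{equation}

\begin{lem}\label{basic}
Let $\la,\eta\in P$ be $J$-dominant.
\begin{enumerate}
\item For $f\in\R[P]^{W_J}$, we have $[f]^J_\la=[e^\la](f/\bc_J)$.
\item We have $[H^J_\eta H^J_\la]^J_{\la+\eta}=1$ and $[H^J_\eta H^J_{\la-w_J\eta}]^J_\la>0$.
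\item Let $J\subset J'$, $f\in\R[P]^{W_{J'}}$ and $v\in P$. There is $D=D(f,v)$ such that
$$[fH^{J'}_\la]^{J'}_{\la+v}=[fH^J_\la]^J_{\la+v}$$
whenever $\la+v$ is $J$-dominant and $\ip{\alpha_i}{\la}\ge D$ for all $i\in J'\smallsetminus J$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the inner product $(f,f')=\int f(i\theta)f'(-i\theta)|\bc_J(i\theta)|^{-2}d\theta$ on the torus dual to $P$. By invariance, $(f,H^J_\la)$ is a positive multiple of $[e^\la](f/\bc_J)$. For $f=H^J_\mu$, this coefficient equals $1$ if $\mu=\la$ and vanishes unless $\la\preceq\mu$. By symmetry of the inner product, it vanishes for all $\mu\ne\la$. This proves (1) and the orthogonality of the basis.

The first part of (2) follows by triangularity. The second follows from the first and from orthogonality, since $H^J_\eta(-z)=H^J_{-w_J\eta}(z)$. For (3), multiply \eqref{split} by $f/\bc_{J'}$ and use (1).
\end{proof}

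\subsection{Affine building and averaging operators}
Let $\kX$ be the set of special vertices of a thick, locally finite, regular affine building whose root system, in the sense of \cite{P1}, is $R$. This covers all irreducible types except $\tilde C_r$ ($r\ge1$) with $q_0\neq q_r$. Let $V_\la(x)$ be the set of vertices at vector distance $\la$ from $x$, let $N_\la$ be its cardinality, and let $A_\la$ be the operator averaging over it. We fix an origin $0\in\kX$ and write $\overline x=\la$ if $x\in V_\la(0)$.

Put $q_{t_\la}=\prod_{\alpha\in R^+}q_\alpha^{\ip{\alpha}{\la}}$. By \cite{P1,P2}, $N_\la\asymp q_{t_\la}$, the $A_\la$ span an algebra, and
\begin{equation}\label{satake}
A_\la\longmapsto P_\la=q_{t_\la}^{1/2}N_\la^{-1}H_\la
\end{equation}
is an isomorphism of this algebra onto $\R[P]^W$. The next lemma is known (see \cite{P2,Ra,S} for combinatorial formulas). We include a short proof.

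\begin{lem}\label{pos}
Products of $J$-positive elements are $J$-positive. If $J\subset J'$, then $J'$-positive elements are $J$-positive. In particular $H^J_\la$ has nonnegative coefficients.
\end{lem}

\begin{proof}
By \eqref{satake}, $[H_\mu H_\la]_\nu\ge0$. Consider $[H^J_\mu H^J_\la]^J_\nu$, where we may assume $\nu\in\la+\mu+Q_J$. After $J$-central translations we may assume that $\ip{\alpha_i}{\mu}\ge1$, and then that $\ip{\alpha_i}{\la}$ is as large as we wish, for all $i\notin J$. By \eqref{split}, the part of $H_\mu$ supported on $\mu+Q_J$ is $H^J_\mu$. Lemma \ref{basic}(3) now gives
$[H^J_\mu H^J_\la]^J_\nu=[H_\mu H^J_\la]^J_\nu=[H_\mu H_\la]_\nu\ge0$.
The second claim follows from the first and from Lemma \ref{basic}(3), applied to a $J$-central $\la$. The last claim is the case of restriction to the empty set.
\end{proof}

\subsection{Isotropic random walks}
Let $p(x,y)$ be a transition probability on $\kX$ of finite range, depending only on the vector distance from $x$ to $y$, with $p(0,0)<1$. Let $h$ be the image of its transition operator under \eqref{satake}. Then
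\begin{equation}\label{inversion}
p^n(0,x)=q_{t_\la}^{-1/2}\,[h^n]_\la,\qquad\la=\overline x .
\end{equation}
By Lemma \ref{pos}, $h$ is $J$-positive for every $J$. In particular $h=\sum_{v\in\kV}a_ve^v$, with $a_v>0$ and $\kV$ finite and $W$-invariant. The polytope $\kC=\operatorname{conv}\kV$ contains $0$ in its interior.

For $J$-dominant $\mu,\nu$, we write $\mu\to_J\nu$ if $[hH^J_\mu]^J_\nu>0$. This relation is invariant under $J$-central translations. A \emph{$J$-path} is a sequence $\mu_0\to_J\dots\to_J\mu_k$, and its \emph{steps} are the differences $\mu_j-\mu_{j-1}$. For $J=\{1,\dots,r\}$ we speak of a \emph{radial path}. By \eqref{satake}, $\mu\to\nu$ just means that $p(x,y)>0$ for some $x,y$ with $\overline x=\mu$ and $\overline y=\nu$. Thus $p^n(0,x)>0$ if and only if some radial path of length $n$ joins $0$ to $\overline x$.

\begin{lem}\label{paths}
\begin{enumerate}
\item If $\mu\to\nu$, then $\mu\to_J\nu$ for every $J$.
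\item If $\mu\to_J\nu$, then $\nu-\mu\in\kV$. There is a constant $D_0$ such that, if moreover $\ip{\alpha_i}{\mu}\ge D_0$ for all $i\notin J$, then $\mu\to\nu$.
\item If $[h]^J_v>0$, then $\mu\to_J\mu+v$ for every $J$-dominant $\mu$.
\item If $v\in\kV$ and $\ip{\alpha_i}{v}>0$, then $v-\alpha_i^\vee\in\kV$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two standard facts. In a thick spherical building, any two chambers have a common opposite \cite[3.30]{Ti}. In an affine building, two sectors with the same base vertex and opposite base chambers lie in a common apartment (property (CO) in \cite{Pa}).

Let $p(x,y)>0$, $\overline x=\mu$ and $\overline y=\nu$. Choose sectors based at $0$ containing $x$ and $y$ respectively, and a third one whose base chamber is opposite to both of theirs. Given a dominant $\eta\in P$, the third sector contains a vertex $0'$ with $0\in V_\eta(0')$. Then $x\in V_{\mu+\eta}(0')$ and $y\in V_{\nu+\eta}(0')$, so $\mu+\eta\to\nu+\eta$. Taking for $\eta$ a large multiple of $\sum_{i\notin J}\la_i$, we obtain (1) from Lemma \ref{basic}(3).

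With $J=\emptyset$, (1) says that radial steps lie in $\kV$. If $\mu\to_J\nu$, then $\mu+\eta\to\nu+\eta$ for $\eta$ as above, so $\nu-\mu\in\kV$. As $\kV$ is finite, Lemma \ref{basic}(3) gives the rest of (2). Statement (3) follows from Lemmas \ref{basic}(2) and \ref{pos}. Finally $h$ is $\{i\}$-positive, and the coefficients of $H^{\{i\}}_\mu$ on the string $\mu,\mu-\alpha_i^\vee,\dots,r_i\mu$ all equal $1$ or $1-q_{\alpha_i}^{-1}$. This gives (4).
\end{proof}

\subsection{The functions $F_0$ and $\phi$}
Put $F_0(\la)=P_\la(0)$. The following estimate is \cite[Proposition 2.1]{AST1} in type $A_r$, and our proof is similar.

\begin{prop}\label{F0}
For $J$-dominant $\la$, $H^J_\la(0)\asymp\prod_{\alpha\in R_J^+}(1+\ip{\alpha}{\la})$. In particular
$F_0(\la)\asymp q_{t_\la}^{-1/2}\prod_{\alpha\in R^+}(1+\ip{\alpha}{\la})$.
\end{prop}

\begin{proof}
Let $\rho_J=\frac12\sum_{\alpha\in R_J^+}\alpha^\vee$. Expanding the numerator of $\bc_J$ and using Weyl's dimension formula, we get
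$$
W_{J,\la}(q^{-1})\,\pi_J(\rho_J)\,H^J_\la(0)=\sum_{S\subset R_J^+}\pi_J\Big(\la+\rho_J-\sum_{\alpha\in S}\alpha^\vee\Big)\prod_{\alpha\in S}(-q_\alpha^{-1}).
$$
This gives the upper bound. Far from the walls of $R_J$, the right side is equivalent to $\pi_J(\la)\prod(1-q_\alpha^{-1})$, which gives the lower bound there. For general $\la$, fix $\eta$ far from the walls. Then $H^J_\eta(0)H^J_\la(0)\ge H^J_{\la+\eta}(0)$, by Lemmas \ref{basic}(2) and \ref{pos}.
\end{proof}

For $\delta\in\kC$ and $s\in\ka$, set
$$
\phi(\delta)=\inf_{u\in\ka}\{\log h(u)-\ip{\delta}{u}\},\qquad \omega^s(v)=\frac{a_ve^{\ip sv}}{h(s)} .
$$
Let $\omega_\delta$ be the probability on $\kV$ which maximizes the strictly concave function $\operatorname{Ent}(\omega)=\sum_v\omega(v)\log(a_v/\omega(v))$ among probabilities of mean $\delta$. Since $-t\log t$ has infinite slope at $0$, the support of $\omega_\delta$ contains that of any probability of mean $\delta$. For every $u\in\ka$, Jensen's inequality gives
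\begin{equation}\label{gibbs}
\log h(u)-\ip\delta u=\sum_v\omega_\delta(v)\log\frac{a_v}{\omega^u(v)}\ge\operatorname{Ent}(\omega_\delta).
\end{equation}
If $\delta$ is interior to $\kC$, the infimum is attained at a unique point $s(\delta)$, which is dominant when $\delta$ is. Then $\omega^{s(\delta)}$ has mean $\delta$, so it equals $\omega_\delta$ by \eqref{gibbs}. For any $\delta\in\kC$ we have, as $t\uparrow1$,
\begin{equation}\label{limit}
\omega^{s(t\delta)}\to\omega_\delta,\qquad \log h(s(t\delta))-\ip{\delta}{s(t\delta)}\to\phi(\delta).
\end{equation}
Indeed $\operatorname{Ent}(\omega_{t\delta})\ge\operatorname{Ent}(t\omega_\delta+(1-t)\omega_0)$, so $\omega_\delta$ is the only limit point of $\omega_{t\delta}$. The second limit then follows from \eqref{gibbs}.

\section{Heat kernel estimates: the general case}

Let $n\ge1$, and let $x\in V_\la(0)$ satisfy $p^n(0,x)>0$. Then $\delta=\la/n$ lies in $\kC$. Let $B$ be the covariance matrix of $\omega_\delta$, and set
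$$
m_v=n\,\omega_\delta(v),\qquad\sigma_\alpha^2=\sum_{v\in\kV}m_v\ip{\alpha}{v}^2,\qquad
\Theta(n,\la)=\max\prod_{j=1}^n\min(1,m_{v_j}).
$$
The maximum is over all radial paths of length $n$ from $0$ to $\la$, with steps $v_1,\dots,v_n$. The empirical law of these steps has mean $\delta$, so $0<\Theta\le1$.

\begin{theo}\label{main}
Uniformly over all $n\ge1$ and $x\in\kX$ such that $p^n(0,x)>0$,
\begin{equation}\label{estimate}
p^n(0,x)\asymp\frac{e^{n\phi(\delta)}\,F_0(\la)\,\Theta(n,\la)}{\sqrt{\det(1+nB)}\ \prod_{\alpha\in R^+}(1+\sigma_\alpha^2)} .
\end{equation}
The constants depend only on the building and on the walk.
\end{theo}

\begin{rem}
Only the steps with $m_v<1$ contribute to $\Theta$. Trojan \cite{T} proved that $\min_v\omega_\delta(v)\gtrsim\operatorname{dist}(\delta,\partial\kC)^\eta$ for some $\eta\ge1$. Hence $\Theta=1$ as soon as $\operatorname{dist}(\delta,\partial\kC)\ge Cn^{-1/\eta}$. For $\delta$ in a compact subset of the interior of $\kC$, the right side of \eqref{estimate} reduces to the known expression $n^{-r/2-|R^+|}e^{n\phi(\delta)}F_0(\la)$.
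\end{rem}

\begin{rem}
The factor $\Theta$ is needed even for an aperiodic walk on a tree. Suppose that the jumps have length $0$ or $3$, so that $\kV=\{0,\pm1,\pm3\}$. Take $\la=3n-j$, with $j\ge2$ fixed. Then $m_1\asymp1$ and $m_0\asymp n^{-1/2}$. Thus $\Theta\asymp1$ if $j$ is even, while $\Theta\asymp n^{-1/2}$ if $j$ is odd.
\end{rem}

\subsection{Proof: the beginning}\label{beginning}
For each $(n,\la)$ we choose $s=s(t\delta)$, with $t<1$ close to $1$. We replace $\omega_\delta$ by $\omega^s$ in the definitions of $B$, $m_v$, $\sigma_\alpha$ and $\Theta$, and we replace $e^{n\phi(\delta)}$ by $h(s)^ne^{-\ip\la s}$. By \eqref{limit}, we can arrange that each factor in \eqref{estimate} changes at most by a factor $2$, and that
\begin{equation}\label{mean}
\Big|\sum_vm_vv-\la\Big|\le\frac1n .
\end{equation}
By \eqref{inversion} and Proposition \ref{F0}, we have to prove
\begin{equation}\label{goal}
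[h^n]_\la\asymp\frac{h(s)^ne^{-\ip\la s}\,\Theta}{\sqrt{\det(1+nB)}}\prod_{\alpha\in R^+}\frac{1+\ip\alpha\la}{1+\sigma_\alpha^2}.
\end{equation}
Recall that $s$ is dominant. For $\alpha\in R^+$, pairing $v$ with its reflection gives
$$
\sum_vm_v\ip\alpha v=\sum_{\ip\alpha v>0}m_v\ip\alpha v\big(1-e^{-\ip\alpha v\ip{\alpha^\vee}s}\big).
$$
Therefore
\begin{equation}\label{wall}
1+\ip\alpha\la\asymp1+\sigma_\alpha^2\min(1,\ip{\alpha^\vee}s).
\end{equation}

Both sides of \eqref{goal} are positive, and there are finitely many $\la$ for each $n$. So it suffices to show that \emph{every sequence of pairs $(n,\la)$ with $n\to\infty$ has a subsequence along which \eqref{goal} holds}. We fix such a sequence and extract subsequences freely. From now on, limits are taken along the sequence, and constants may depend on it. We may assume that all the quantities $m_v$, $\ip{\alpha_i}s$ and $\sigma_{\alpha_i}\ip{\alpha_i}s$ converge in $[0,\infty]$.

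We call a step $v$ \emph{frequent} if $m_v\to\infty$, and \emph{rare} otherwise. Accordingly $\kV=\kV_\infty\sqcup\kV_b$ and $h=h_\infty+h_b$. Observe that
\begin{equation}\label{upper}
v\in\kV_\infty,\ v'\in\kV,\ \ip s{v'-v}\text{ bounded below}\ \Longrightarrow\ v'\in\kV_\infty .
\end{equation}
We put
\begin{gather*}
J=\{i:\ip{\alpha_i}v=0\text{ for all }v\in\kV_\infty\},\\
I=\{i\notin J:\ip{\alpha_i}s\text{ is bounded}\},\qquad M=I\cup J .
\end{gather*}
If $i\notin M$, then $\ip{\alpha_i}s\to\infty$ and $\sigma_{\alpha_i}\to\infty$. Hence $\ip{\alpha_i}\la\to\infty$, by \eqref{wall}.

To separate the two kinds of steps we use the classical device of Poissonization. We add a time coordinate, on which $W$ acts trivially, and identify $\ka$ with $\ka\times\{0\}\subset\ka\times\R$. The notation $H^J_\gamma$ and $[f]^J_\gamma$ extends to $\gamma\in P\times\Z$. Set
$$
\tilde v=(v,1),\qquad\tilde\la=(\la,n),\qquad\tilde s=\Big(s,\log\frac n{h(s)}\Big),\qquad\tilde h=\sum_va_ve^{\tilde v}=\tilde h_\infty+\tilde h_b .
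$$
Then $m_v=a_ve^{\ip{\tilde s}{\tilde v}}$. Let $L$ be the lattice generated by the $\tilde v$, $v\in\kV_\infty$. Its elements are $J$-central. By \eqref{mean},
\begin{equation}\label{mean2}
\tilde\la=\sum_{v\in\kV_\infty}\lfloor m_v\rfloor\,\tilde v+O(1).
\end{equation}
So we may assume that the coset $\Lambda=\tilde\la+L$ does not depend on $n$. Its elements are $J$-dominant.

\subsection{The frequent steps}

\begin{lem}\label{frequent}
\begin{enumerate}
\item For $\alpha\in R_I$ there is $v$ such that $v$ and $v-\alpha^\vee$ are frequent and $m_v\asymp m_{v-\alpha^\vee}\asymp\sigma_\alpha^2$. In particular $\sigma_\alpha\to\infty$, $Q_I\subset L$, $R_I\perp R_J$ and $\bc_M=\bc_I\bc_J$.
\item If $\alpha,\beta$ lie in the same irreducible component of $R_I$, then $\sigma_\alpha\asymp\sigma_\beta$.
\item No coset of $Q_M$ meets both $\kV_\infty$ and $\kV_b$.
\item There are sets $\{1,\dots,r\}=J_0\supsetneq\dots\supsetneq J_\ell=J$ and frequent steps $v_0,\dots,v_{\ell-1}$ such that $v_a$ is $J_a$-dominant,
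$$[h]^{J_a}_{v_a}>0\qquad\text{and}\qquad J_{a+1}=\{i\in J_a:\ip{\alpha_i}{v_a}=0\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The action of $W_I$ changes the $m_v$ by bounded factors, so we may take $\alpha=\alpha_i$ with $i\in I$. Choose $v$ with $\ip{\alpha_i}v>0$ and $m_v$ maximal; along a subsequence it does not depend on $n$. Then $m_v\asymp\sigma_{\alpha_i}^2\to\infty$. We conclude by Lemma \ref{paths}(4), since $\ip{\alpha_i}s$ is bounded.

(2) If $\ip\beta{\alpha^\vee}\ne0$, then $v$ or $v-\alpha^\vee$ is not orthogonal to $\beta$. Hence $\sigma_\beta\gtrsim\sigma_\alpha$.

(3) Let $v$ be frequent and $v'=v+\beta+\gamma\in\kV$, with $\beta\in Q_I$ and $\gamma\in Q_J$. The $J$-dominant element $\gamma^+$ of $W_J\gamma$ satisfies $\gamma^+\succeq0$, and $v+\beta+\gamma^+\in W_Jv'\subset\kV$. By \eqref{upper} this step is frequent, hence $J$-central. Thus $\gamma^+=0$, and $v'$ is frequent.

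(4) Suppose that $J_a\supsetneq J$ has been constructed. Some frequent $v$ is not $J_a$-central. It lies in the support of some $H^{J_a}_{v_a}$ occurring in $h$. As $v_a\succeq v$, the step $v_a$ is frequent, so $J_{a+1}\supset J$. If $v_a$ were $J_a$-central, we would have $H^{J_a}_{v_a}=e^{v_a}$ and $v=v_a$. Hence $J_{a+1}\neq J_a$.
\end{proof}

By (3), $h_\infty$ and $h_b$ are $W_M$-invariant and $M$-positive, hence $J$-positive. Moreover $[h_bH^J_\mu]^J_\nu>0$ exactly when $\mu\to_J\nu$ is a rare step, and $[h_\infty H^M_\mu]^M_\nu>0$ exactly when $\mu\to_M\nu$ is a frequent step.

Let $g=\sum_{\gamma\in\Lambda}g_\gamma e^\gamma$ be the part supported on $\Lambda$ of the series $\exp(\tilde h_b)\,\bc_I/\bc$. It is $W_I$-invariant and does not depend on $n$. Since $\exp(\tilde h_\infty)/\bc_I$ is supported on $L$, Lemma \ref{basic}(1) gives
\begin{equation}\label{factor}
\frac{[h^n]_\la}{n!}=[e^{\tilde\la}]\,\frac{\exp(\tilde h)}{\bc}=[e^{\tilde\la}]\,\frac{\exp(\tilde h_\infty)\,g}{\bc_I}.
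\end{equation}

\subsection{The rare steps}
Let $\Gamma$ be the set of $\gamma\in P\times\Z$ such that $H^J_\gamma$ occurs in $\exp(\tilde h_b)$. Thus $(\nu,k)\in\Gamma$ if and only if some $J$-path with $k$ steps, all rare, joins $0$ to $\nu$. We have $0\in\Gamma$, and by Lemma \ref{pos},
\begin{equation}\label{semigroup}
\gamma_1,\gamma_2\in\Gamma\ \text{ and }\ H^J_\gamma\text{ occurs in }H^J_{\gamma_1}H^J_{\gamma_2}\ \Longrightarrow\ \gamma\in\Gamma .
\end{equation}

Consider a radial path of length $n$ from $0$ to $\la$, with $N_v$ steps equal to $v$. It is a $J$-path by Lemma \ref{paths}(1). It remains one if we delete the frequent steps, since they are $J$-central. Hence
\begin{equation}\label{delete}
\sum_{v\in\kV_b}N_v\tilde v\in\Gamma\cap\Lambda .
\end{equation}

On each coset of $Q_J$, the series $\exp(\tilde h_b)\bc_M/\bc$ restricts to a $W_J$-invariant polynomial. So it has an expansion in the $H^J_\gamma$, and by Lemma \ref{basic}(1),
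$$
g_\gamma=[\exp(\tilde h_b)\,\bc_M/\bc]^J_\gamma,\qquad\gamma\in\Lambda .
$$
The next lemma will show that the factor $\bc_M/\bc$ can be neglected.

\begin{lem}\label{negligible}
If $\gamma\in\Lambda$ and $g_\gamma\ne[\exp(\tilde h_b)]^J_\gamma$, then there is $\gamma'\in\Gamma\cap\Lambda$ such that $\ip{\tilde s}{\gamma'-\gamma}\to\infty$.
\end{lem}

\begin{proof}
Consider formal sums $\sum f_\nu H^J_\nu$ over the $J$-dominant $\nu\preceq0$. There are finitely many such $\nu$ for each value of $\deg_J\nu$, and only $\nu=0$ has degree $0$. So these sums form a ring, in which a sum with $f_0=1$ is inverted by the geometric series.

Call $\nu$ \emph{good} if there is $\xi\in L$ such that $\nu+\xi\in\Gamma$ and
$$
\text{either}\quad\xi=-\nu\qquad\text{or}\qquad\ip{\tilde s}\xi\to\infty .
$$
In both cases $\ip{\tilde s}\xi$ is bounded below. Call a sum good if only good indices occur in it. Let $\nu_1,\nu_2$ be good, with vectors $\xi_1,\xi_2$, and let $H^J_\nu$ occur in $H^J_{\nu_1}H^J_{\nu_2}$. Then $\nu+\xi_1+\xi_2\in\Gamma$, by \eqref{semigroup}. If $\xi_1=-\nu_1$ and $\xi_2=-\nu_2$, then $\nu=\nu_1+\nu_2$. Otherwise $\ip{\tilde s}{\xi_1+\xi_2}\to\infty$. So $\nu$ is good. Consequently products of good sums are good, and so are inverses of good sums with $f_0=1$.

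With the notation of Lemma \ref{frequent}(4), put $Y_a=e^{-v_a}H^{J_a}_{v_a}$. If $H^J_\nu$ occurs in $Y_a$, then $w=v_a+\nu$ satisfies $[h]^J_w>0$ by Lemma \ref{pos}, and so $w\in\kV$. If $w$ is frequent, take $\xi=\tilde v_a-\tilde w=-\nu$. If $w$ is rare, take $\xi=\tilde v_a$; then $\nu+\xi=\tilde w\in\Gamma$ and $e^{\ip{\tilde s}\xi}\asymp m_{v_a}\to\infty$. Thus $Y_a$ is good.

By Lemmas \ref{basic}(2) and \ref{pos}, both $e^{-kv_a}H^{J_a}_{kv_a}$ and $Y_a^k-e^{-kv_a}H^{J_a}_{kv_a}$ are $J$-positive. Hence $e^{-kv_a}H^{J_a}_{kv_a}$ is good. By \eqref{split}, it agrees with $\bc_{J_a}/\bc_{J_{a+1}}$ in any given degree once $k$ is large. So $\bc_{J_a}/\bc_{J_{a+1}}$ is good. Multiplying over $a$ and inverting, we see that $\bc_J/\bc$ is good. The series $\bc_I$ is good because $Q_I\subset L$. Therefore $\bc_M/\bc$ is good.

Now let $\gamma$ be as in the statement. Then $H^J_\gamma$ occurs in some $H^J_{\gamma_1}H^J_\nu$, where $\gamma_1\in\Gamma$ and $H^J_\nu$ occurs in $\bc_M/\bc-1$. The index $\nu$ is good. Also $\nu\preceq0$ and $\nu\notin Q_M$, so $\ip s{-\nu}\to\infty$. Hence its vector $\xi$ satisfies $\ip{\tilde s}\xi\to\infty$ in both cases. By \eqref{semigroup}, we can take $\gamma'=\gamma+\xi$.
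\end{proof}

\begin{prop}\label{rare}
Along a subsequence, there are $\gamma_*\in\Gamma\cap\Lambda$ and $\epsilon>0$ such that $\tau=e^{\ip{\tilde s}{\gamma_*}}$ has the following properties.
\begin{enumerate}
\item For each fixed $\gamma\in\Gamma\cap\Lambda$, we have $e^{\ip{\tilde s}\gamma}=O(\tau)$.
\item We have $\sum_\gamma|g_\gamma|e^{\ip{\tilde s}\gamma+\epsilon|\gamma|}\lesssim\tau$.
\item We have $g(\tilde s)\asymp\tau$.
\item We have $\Theta\lesssim\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the variables $X_v=e^{\tilde v}$, for $v\in\kV_b$, and $X_\alpha=e^{-\alpha^\vee}$, for $\alpha\in R^+\smallsetminus R_I$. Write
$$
\exp(\tilde h_b)\frac{\bc_I}{\bc}=\prod_ve^{a_vX_v}\prod_\alpha\frac{1-X_\alpha}{1-q_\alpha^{-1}X_\alpha}=\sum_N\psi_NX^N,\qquad X^N=e^{\gamma(N)} .
$$
This power series converges absolutely when all $|X_\alpha|<2$. At the point $\tilde s$ we have $X_\alpha\le1$ and $X_v\le C$, for some $C\ge1$.

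Every element of $G=(\Gamma\cap\Lambda)\cup\operatorname{supp}g$ has the form $\gamma(N)$, and $G\neq\emptyset$ by \eqref{delete}. Let $\kN=\{N:\gamma(N)\in G\}$. By Dickson's lemma, $\kN$ has finitely many minimal elements for the coordinatewise order. Along a subsequence, the same one $N_*$ maximizes $X^N(\tilde s)$ among them. Put $\gamma_*=\gamma(N_*)$. Each $N\in\kN$ dominates a minimal element, so
$$
X^N(\tilde s)\le\tau\,C^{\sum_vN_v},\qquad N\in\kN .
$$
This gives (1), and also (2) for small $\epsilon$.

By (1) and Lemma \ref{negligible}, $e^{\ip{\tilde s}\gamma}=o(\tau)$ for each $\gamma\in\Lambda$ with $g_\gamma\neq[\exp(\tilde h_b)]^J_\gamma$. In particular $g_{\gamma_*}=[\exp(\tilde h_b)]^J_{\gamma_*}$. As $\gamma_*\in G$, this forces $\gamma_*\in\Gamma$ and $g_{\gamma_*}>0$. Moreover each negative term of $g(\tilde s)$ is $o(\tau)$. By (2), so is the sum of the negative terms. This proves (3).

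Finally, by \eqref{delete}, the numbers $N_v$ of rare steps of a radial path of length $n$ from $0$ to $\la$ define an element of $\kN$, with all $N_\alpha=0$. It dominates a minimal element $N'$, and
$$
\prod_{v\in\kV_b}\min(1,m_v)^{N_v}\le\prod_{v\in\kV_b}m_v^{N'_v}\asymp X^{N'}(\tilde s)\le\tau .
$$
This proves (4).
\end{proof}

\subsection{Lower bound for $\Theta$}

\begin{prop}\label{theta}
We have $\Theta\asymp\tau$.
\end{prop}

\begin{proof}
Write $\gamma_*=(\nu_*,k_*)$, and fix a $J$-path from $0$ to $\nu_*$ with rare steps $w_1,\dots,w_{k_*}$. Then $\prod_j\min(1,m_{w_j})\asymp\tau$. So it suffices to construct, for large $n$, a radial path of length $n$ from $0$ to $\la$ whose only rare steps are the $w_j$. Put $D=D_0+\max_i|\alpha_i|\sum_{v\in\kV}|v|$, and call $\mu$ \emph{deep} if $\ip{\alpha_i}\mu\ge D$ for all $i\notin J$. The path has three parts.

\emph{The beginning.} With the $v_a$ of Lemma \ref{frequent}(4), take $k_0$ steps $v_0$, then $k_1$ steps $v_1$, and so on. Here $k_{\ell-1},\dots,k_0$ are constants, chosen in this order, each sufficiently large in terms of the preceding ones. During stage $a$ the position is $J_a$-dominant, because the earlier steps are $J_a$-central. For $i\in J_b\smallsetminus J_{b+1}$ with $b<a$, its $\alpha_i$-coordinate is at least $k_b-C\sum_{c>b}k_c$, which is large. By Lemma \ref{paths}(2) and (3), we obtain a radial path of length $k=\sum k_a$. Its endpoint $\eta$ is $J$-central, and is as far as we wish from the other walls. We continue with $w_1,\dots,w_{k_*}$. By Lemma \ref{paths}(2) the path is still radial, and it ends at a deep point $y=\eta+\nu_*$.

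\emph{The end.} By Lemma \ref{paths}(1), the first $k$ steps form an $M$-path, so $[h_\infty^k]^M_\eta>0$. Put $y'=\la-w_M\eta$. Lemmas \ref{basic}(2) and \ref{pos} give $[h_\infty^kH^M_{y'}]^M_\la>0$. Hence some $M$-path with $k$ frequent steps joins $y'$ to $\la$. It is radial for large $n$, since $\ip{\alpha_i}\la\to\infty$ for $i\notin M$. For the same reason, and because $-w_M$ permutes the $\alpha_i$ with $i\in I$, the point $y'$ is deep.

\emph{The middle.} The vector
$$
(y'-y,\,n-2k-k_*)=\tilde\la-\gamma_*-(\eta,k)-w_M(\eta,k)
$$
lies in $L$. By \eqref{mean2}, it equals $\sum_{v\in\kV_\infty}N_v\tilde v$ for some integers $N_v=m_v+O(1)$, which are positive for large $n$. Starting from $y$, perform the $j$-th step $v$ at time $j/N_v$, breaking ties arbitrarily. The resulting path stays within distance $\sum_v|v|$ of the segment $[y,y']$. Frequent steps are $J$-central and satisfy $[h]^J_v=a_v>0$. So this path is radial, by Lemma \ref{paths}(2) and (3).
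\end{proof}

\subsection{The stationary phase method}
Let $E$ be the real span of $L$. Let $\T=E/2\pi L^*$ be the torus dual to $L$, with normalized Haar measure $d\theta$. Denote by $\|\cdot\|$ the distance to $2\pi\Z$, and set for $\theta\in E$
$$
\Sigma(\theta)=\sum_{v\in\kV_\infty}m_v\ip{\tilde v}\theta^2,\qquad\kE(\theta)=\sum_{v\in\kV_\infty}m_v\|\ip{\tilde v}\theta\|^2 .
$$
All eigenvalues of $\Sigma$ on $E$ tend to infinity. By Lemma \ref{frequent}(1), for $\alpha\in R_I$,
\begin{equation}\label{rootbound}
\sigma_\alpha|\ip{\alpha^\vee}\theta|\lesssim\Sigma(\theta)^{1/2},\qquad\sigma_\alpha\|\ip{\alpha^\vee}\theta\|\lesssim\kE(\theta)^{1/2}.
\end{equation}
Define $I_0\subset I_1\subset I$ by
$$
I_0=\{i\in I:\sigma_{\alpha_i}\ip{\alpha_i}s\to0\},\qquad I_1=\{i\in I:\ip{\alpha_i}s\to0\},
$$
and put
$$
U=H^{I_0}_\la(0)\prod_{\alpha\in R_{I_0}^+}\sigma_\alpha^{-2}\prod_{\alpha\in R_I^+\smallsetminus R_{I_0}}\ip{\alpha^\vee}s,\qquad
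Z=e^{\tilde h_\infty(\tilde s)-\ip{\tilde\la}{\tilde s}}\,g(\tilde s)\,U .
$$

\begin{prop}\label{phase}
We have $[h^n]_\la/n!\asymp Z/\sqrt{\det\Sigma}$, the determinant being taken on $E$.
\end{prop}

\begin{proof}
\emph{Step 1: the shift.} Let $s'$ be the orthogonal projection of $\tilde s$ onto the space of $I_0$-central vectors. It is dominant. By Lemma \ref{frequent}(2), $\tilde s-s'=\sum_{i\in I_0}o(\sigma_{\alpha_i}^{-1})\,\alpha_i$, so $\Sigma(\tilde s-s')\to0$. The same lemma and \eqref{rootbound} give
\begin{equation}\label{far}
\sigma_\alpha\ip{\alpha^\vee}s\gtrsim1,\qquad\ip{\alpha^\vee}{s'}=(1+o(1))\ip{\alpha^\vee}s\qquad(\alpha\in R_I^+\smallsetminus R_{I_0}).
\end{equation}
We express the coefficient \eqref{factor} as an integral over $z=s'+i\theta$, $\theta\in\T$, and average over $W_{I_0}$. This group fixes $s'$, $\tilde h_\infty$, $g$ and $\bc_{I_0}/\bc_I$. We obtain
$$
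\frac{[h^n]_\la}{n!}=\frac{W_{I_0,\la}(q^{-1})}{|W_{I_0}|}\int_\T\Phi(\theta)\,d\theta,
$$
where
$$
\Phi(\theta)=e^{\tilde h_\infty(z)-\ip{\tilde\la}{s'}}\,g(z)\,\frac{\bc_{I_0}}{\bc_I}(z)\,\frac{H^{I_0}_{\tilde\la}(-i\theta)}{|\bc_{I_0}(i\theta)|^2}.
$$

\emph{Step 2: near the origin.} Fix $T\ge1$, and suppose that $\Sigma(\theta)\le T$. Then $\zeta=z-\tilde s$ tends to $0$ uniformly. By \eqref{mean2},
\begin{equation}\label{taylor}
\begin{aligned}
\tilde h_\infty(z)-\tilde h_\infty(\tilde s)-\ip{\tilde\la}\zeta
&=\sum_{v\in\kV_\infty}m_v\big(e^{\ip{\tilde v}\zeta}-1-\ip{\tilde v}\zeta\big)+O(|\zeta|)\\
&=-\tfrac12\Sigma(\theta)+o(1).
\end{aligned}
\end{equation}
By Proposition \ref{rare}(2) and (3), $g(z)=(1+o(1))g(\tilde s)$. For $i\in I_0$, \eqref{wall} gives $\ip{\alpha_i}\la=o(\sigma_{\alpha_i})$. Hence $\ip{\la-w\la}\theta\to0$ for $w\in W_{I_0}$, by \eqref{word} and \eqref{rootbound}. Since $H^{I_0}_\la$ has nonnegative coefficients and is supported in $\operatorname{conv}(W_{I_0}\la)$,
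$$
H^{I_0}_{\tilde\la}(-i\theta)=(1+o(1))\,e^{-i\ip{\tilde\la}\theta}H^{I_0}_\la(0).
$$
Let $\Sigma'$ be the average of $\Sigma$ under $W_{I_1}$. Then $\Sigma'=(1+o(1))\Sigma$. Finally $\ip{\alpha^\vee}z$ tends to $0$ for $\alpha\in R_{I_1}^+$, and to a positive limit for $\alpha\in R_I^+\smallsetminus R_{I_1}$. Altogether
\begin{equation}\label{local}
\Phi(\theta)=(\kappa+o(1))\,Z\,e^{-\Sigma'(\theta)/2}\,\Pi(\theta),
\end{equation}
where $\kappa>0$ is a constant independent of $T$, and
$$
\Pi(\theta)=\pi_{I_0}(-i\theta)\,\pi_{I_1}(s'+i\theta)\prod_{\alpha\in R_{I_0}^+}\sigma_\alpha^2\prod_{\alpha\in R_{I_1}^+\smallsetminus R_{I_0}}\ip{\alpha^\vee}{s'}^{-1}.
$$
By \eqref{rootbound} and \eqref{far}, $|\Pi|\lesssim(1+\Sigma)^{|R^+|}$ on all of $E$.

\emph{Step 3: the Gaussian integral.} Let $\mathbb E$ be the expectation for the Gaussian law on $E$ with density proportional to $e^{-\Sigma'/2}$. We claim that $\mathbb E\,\Pi\asymp1$. As an operator, $\Sigma'$ commutes with the reflection along each $\alpha\in R_{I_1}$. Hence $\Sigma'\alpha=\varsigma_\alpha\alpha$, with $\varsigma_\alpha\asymp\sigma_\alpha^2$. A $W_K$-skew polynomial whose top degree part is $\pi_K$ equals $\pi_K$. Applying this with $K=I_0$ and $K=I_1$, we get
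$$
\Big(\prod_{\alpha\in R_{I_0}^+}\varsigma_\alpha^{-1}\Big)\pi_{I_0}(-\partial)\,e^{-\Sigma'/2}=\pi_{I_0}\,e^{-\Sigma'/2},\qquad
\mathbb E\,\pi_{I_1}(y+i\theta)=\pi_{I_1}(y).
$$
An integration by parts then gives
$$
\mathbb E\big[\pi_{I_0}(-i\theta)\,\pi_{I_1}(s'+i\theta)\big]=\Big(\prod_{\alpha\in R_{I_0}^+}\varsigma_\alpha^{-1}\Big)\big(\pi_{I_0}(\partial)\pi_{I_1}\big)(s').
$$
As $s'$ is $I_0$-central, all the derivatives must fall on the factor $\pi_{I_0}$ of $\pi_{I_1}$. So the last factor is the positive constant $\pi_{I_0}(\partial)\pi_{I_0}$ times $\prod_{\alpha\in R_{I_1}^+\smallsetminus R_{I_0}}\ip{\alpha^\vee}{s'}$. The claim follows.

\emph{Step 4: the rest of the torus.} We have $\Re\,\tilde h_\infty(z)\le\tilde h_\infty(s')-c\,\kE(\theta)$, $|g(z)|\lesssim g(\tilde s)$ and $|H^{I_0}_{\tilde\la}(-i\theta)|\le H^{I_0}_\la(0)$. Moreover, for $\alpha\in R_I^+$,
$$
|1-e^{-\ip{\alpha^\vee}z}|\le\ip{\alpha^\vee}{s'}+\|\ip{\alpha^\vee}\theta\| .
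$$
Using \eqref{rootbound}, \eqref{far}, and \eqref{taylor} at $\theta=0$, we obtain on all of $\T$
$$
|\Phi|\lesssim Z\,e^{-c\kE}(1+\kE)^{|R^+|}\lesssim Z\,e^{-2c'\kE}.
$$
By the Cauchy--Binet formula, some set $\mathcal B\subset\kV_\infty$ gives a basis $(\tilde v)_{v\in\mathcal B}$ of $E$ with $\prod_{v\in\mathcal B}m_v\asymp\det\Sigma$. The map $\theta\mapsto(\ip{\tilde v}\theta)_{v\in\mathcal B}$ is a surjective homomorphism of tori, so it preserves Haar measure. Thus $\int_\T e^{-c'\kE}d\theta\lesssim(\det\Sigma)^{-1/2}$, and
$$
\int_{\kE>T}|\Phi|\,d\theta\lesssim e^{-c'T}\frac Z{\sqrt{\det\Sigma}},
$$
with a constant independent of $T$.

If $\kE(\theta)\le T$, then $\|\ip{\tilde v}\theta\|\to0$ for all frequent $v$. These vectors $\tilde v$ generate $L$, so $\theta\to0$ in $\T$. Hence, for large $n$, the ellipsoid $\{\Sigma\le T\}$ projects bijectively onto $\{\kE\le T\}$. By \eqref{local}, the integral of $\Phi$ over this set is a fixed positive multiple of
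$$
\frac Z{\sqrt{\det\Sigma}}\big(\mathbb E\,\Pi+O(e^{-T/4})+o(1)\big).
$$
It remains to choose $T$ large and to let $n\to\infty$.
\end{proof}

\subsection{End of the proof}
We first check that
\begin{equation}\label{U}
U\asymp\prod_{\alpha\in R^+}\frac{1+\ip\alpha\la}{1+\sigma_\alpha^2}.
\end{equation}
The factors with $\alpha\in R_{I_0}^+$ are accounted for by Proposition \ref{F0}. For $\alpha\in R_I^+\smallsetminus R_{I_0}$, the factor is comparable to $\ip{\alpha^\vee}s$, by \eqref{wall} and \eqref{far}. The other factors are comparable to $1$ by \eqref{wall}, because $\sigma_\alpha$ is bounded if $\alpha\in R_J$, and $\ip{\alpha^\vee}s\to\infty$ if $\alpha\notin R_M$.

Next, let $\delta'$ be the mean of $\omega^s$, and consider on $\ka\times\R$ the quadratic form
$$
\tilde\Sigma(\theta,\theta_0)=\sum_{v\in\kV}m_v(\ip v\theta+\theta_0)^2=n\ip{B\theta}\theta+n(\ip{\delta'}\theta+\theta_0)^2 .
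$$
The rare steps contribute a bounded form, and $\delta'$ is bounded. Therefore
$$
\det\Sigma\asymp\det(1+\tilde\Sigma)\asymp n\det(1+nB).
$$
Finally $\tilde h_\infty(\tilde s)=n+O(1)$ and $e^{-\ip{\tilde\la}{\tilde s}}=n^{-n}h(s)^ne^{-\ip\la s}$. By Propositions \ref{rare} and \ref{theta}, $g(\tilde s)\asymp\Theta$. Inserting these estimates and \eqref{U} in Proposition \ref{phase}, and using Stirling's formula, we obtain \eqref{goal}. This proves Theorem \ref{main}.\qed

\section{Heat kernel estimates: nearest neighbor walks in type $\tilde A_r$}

Let $R$ be of type $A_r$ with $r\ge2$, and put $d=r+1$. We take $\ka=\{z\in\R^d:\sum z_i=0\}$, with positive roots $\alpha_{ij}=e_i-e_j$, $i<j$. The graph distance from $0$ to $x\in V_\la(0)$ is $|x|=\ip{\alpha_{1d}}\la$. We consider any walk with
$$
p(x,y)=p_k>0\quad\text{if }y\in V_{\la_k}(x)\ \ (1\le k\le r),\qquad p(x,x)=p_0\ge0,
$$
and $p(x,y)=0$ otherwise. The walk of \cite{AST1,AST2} is the case $p_0=0$, $p_k=\rho\,q_{t_{\la_k}}^{-1/2}$, where $\rho$ is a normalizing constant. Every edge lies in a triangle. So, for $n\ge2$, $p^n(0,x)>0$ if and only if $|x|\le n$.

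Write $\delta=\la/n=(\delta_1,\dots,\delta_d)$. By monotonicity, there is a unique $u\in[0,1]^d$ such that
$$
u_i-u_j=\delta_i-\delta_j\ \text{ for all }i,j,\qquad\prod_{i=1}^du_i=\prod_{i=1}^d(1-u_i).
$$
For $i\le j$, set $\xi_{ij}=1+n\,u_i(1-u_j)$. These numbers do not depend on the walk.

\begin{theo}\label{thmA}
Uniformly for $n\ge2$ and $|x|\le n$,
$$
p^n(0,x)\asymp e^{n\phi(\delta)}\,F_0(\la)\,\Big(\frac{\min_i\xi_{ii}}{\prod_i\xi_{ii}}\Big)^{1/2}\prod_{i<j}\frac1{\xi_{ij}} .
$$
\end{theo}

\begin{rem}\label{correction}
Take $r=3$, the walk of \cite{AST1}, and $\la=(n-K)\la_2$ with $K\ge1$ fixed. Then $\xi_{13},\xi_{14},\xi_{23},\xi_{24}$ are of order $n$, the other $\xi_{ij}$ are bounded, and $e^{n\phi(\delta)}\asymp\rho^nn^{2K}$. Hence $p^n(0,x)\asymp\rho^nq_{t_\la}^{-1/2}n^{2K}$ as $n\to\infty$. The expression in \cite[Theorem 4.1]{AST1} is of order $\rho^nq_{t_\la}^{-1/2}n^{2K+1/2}$ at these points. So it is not a lower bound on $\{|x|\le n-K\}$, whatever the value of $K$.
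\end{rem}

We turn to the proof. Let $\epsilon_S$ be the projection onto $\ka$ of the indicator of $S\subset\{1,\dots,d\}$. Then $H_{\la_k}=\sum_{|S|=k}e^{\epsilon_S}$. So $\kV$ consists of the $\epsilon_S$ with $0<|S|<d$, together with $\epsilon_\emptyset=0$ if $p_0>0$.

Given a dominant $s$, choose $1\le k\le r$ with $s_k\ge0\ge s_{k+1}$, and put $y_i=e^{-|s_i|}$. Then
\begin{equation}\label{balance}
\prod_{i\le k}y_i=\prod_{j>k}y_j .
\end{equation}
Let $i_0\in\{1,d\}$ be an index at which $y_i$ is minimal. By \eqref{balance} we can take $i_0=1$ if $k=1$, and $i_0=d$ if $k=r$. In these two cases we call $i_0$ \emph{exceptional}.

Let $\epsilon_S$ be a random step of law $\omega^s$, and let $F$ be the symmetric difference of $S$ and $\{1,\dots,k\}$. Each possible value of $F$ has probability comparable to $\prod_{i\in F}y_i$. The value $F=\emptyset$ corresponds to the step $\la_k$. Unless $i$ is exceptional, the value $F=\{i\}$ is possible, and we denote the corresponding step by $v_i$. Hence $\varphi_i=\mathbb P(i\in F)$ satisfies
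\begin{equation}\label{flip}
\varphi_i\lesssim y_i,\qquad1-\varphi_i\asymp1,\qquad\varphi_i\asymp y_i\asymp\omega^s(v_i)\ \text{ unless $i$ is exceptional}.
\end{equation}
Theorem \ref{thmA} follows from Theorem \ref{main} and the next two lemmas.

\begin{lem}
We have $\det(1+nB)\asymp\prod_i\xi_{ii}/\min_i\xi_{ii}$, and $1+\sigma_{\alpha_{ij}}^2\asymp\xi_{ij}$ for $i<j$.
\end{lem}

\begin{proof}
By \eqref{limit} and the continuity of $u$, we may assume that $\delta$ is interior to $\kC$. Let $s=s(\delta)$. As $\omega^s(\la_k)\asymp1$, \eqref{flip} and the choice of $i_0$ give, for $\theta\in\ka$,
$$
\ip{B\theta}\theta\asymp\sum_v\omega^s(v)\ip{v-\la_k}\theta^2\asymp\sum_{i\ne i_0}y_i\theta_i^2 .
$$
Thus $\det(1+nB)\asymp\prod_{i\ne i_0}(1+ny_i)$. Next, $\sigma_{\alpha_{ij}}^2/n$ is the probability that $S$ contains exactly one of $i,j$. It is comparable to $1$ if $i\le k<j$, to $y_j$ if $i<j\le k$, and to $y_i$ if $k<i<j$.

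Put $\chi_i=1-u_i$ for $i\le k$, and $\chi_j=u_j$ for $j>k$. It remains to prove that $\chi_i\asymp y_i$ and $1-\chi_i\asymp1$ for all $i$. Equivalently, we need $b_i\asymp1$, where $b_i=\chi_i/((1-\chi_i)y_i)$. By \eqref{balance} and the definition of $u$,
\begin{equation}\label{balance2}
\prod_{i\le k}b_i=\prod_{j>k}b_j .
\end{equation}
Since $\omega^s$ has mean $\delta$, the difference $t=u_i-\mathbb P(i\in S)$ does not depend on $i$. Thus $\chi_i=\varphi_i-t$ for $i\le k$, and $\chi_j=\varphi_j+t$ for $j>k$. The two groups of indices play symmetric roles, so we assume $t\ge0$. Then $b_i\lesssim1$ for $i\le k$, by \eqref{flip}.

If $k<r$, we also have $b_j\gtrsim1$ for $j>k$, and \eqref{balance2} gives the result. If $k=r$, then \eqref{balance2} gives $b_d\lesssim b_i$ for each $i\le r$. Hence $t\le\chi_d\le b_dy_d\lesssim b_iy_i$, and $y_i\asymp\varphi_i=\chi_i+t\lesssim b_iy_i$. So $b_i\asymp1$ for $i\le r$, and then also for $i=d$.
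\end{proof}

\begin{lem}
We have $\Theta\asymp1$ for $n\ge2$ and $|x|\le n$.
\end{lem}

\begin{proof}
We argue along a sequence as in Section \ref{beginning}, with $k$ and $i_0$ constant. By Propositions \ref{rare}(1) and \ref{theta}, it suffices to find a fixed $\gamma\in\Gamma\cap\Lambda$ such that $e^{\ip{\tilde s}\gamma}\gtrsim1$. The step $\la_k$ is frequent, so $k\notin J$.

There are unique integers $f_i$ with $f_{i_0}=0$ and
$$
\la=n\la_k-\sum_{i\le k}f_i\epsilon_{\{i\}}+\sum_{j>k}f_j\epsilon_{\{j\}} .
$$
Since $\la$ is dominant and $f_1+f_d=n-|x|\ge0$, we have
\begin{equation}\label{monotone}
0\le f_1\le\dots\le f_k,\qquad f_{k+1}\ge\dots\ge f_d\ge0 .
\end{equation}
By \eqref{mean}, $|f_i-n\varphi_i|\le n\varphi_{i_0}+O(1/n)$. Hence $f_i\le Cm_{v_i}+O(1/n)$ for $i\ne i_0$, by \eqref{flip}. Suppose that $v_i$ is rare. Then $f_i$ is bounded, so we may assume it is constant, and $m_{v_i}\gtrsim1$ unless $f_i=0$. Therefore
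$$
\gamma=\sum_{i\ne i_0,\ v_i\text{ rare}}f_i\tilde v_i
$$
is fixed and satisfies $e^{\ip{\tilde s}\gamma}\gtrsim1$. It lies in $\Lambda$, because
$$
\tilde\la=\Big(n-\sum_if_i\Big)(\la_k,1)+\sum_{i\ne i_0}f_i\tilde v_i .
$$

It remains to see that $\gamma\in\Gamma$. Any sequence of dominant coweights with increments in $\kV$ is a radial path, since the walk can follow it inside a sector. By Lemma \ref{paths}(1) and a $J$-central translation, any sequence of $J$-dominant coweights with increments in $\kV$ is a $J$-path. Now start from $0$ and take $f_i$ steps $v_i$, in the order $i=k,k-1,\dots,1,k+1,\dots,d$. By \eqref{monotone}, every partial sum pairs nonnegatively with all $\alpha_i$, $i\ne k$, and so is $J$-dominant. Deleting the frequent steps leaves a $J$-path, which shows that $\gamma\in\Gamma$.
\end{proof}

\begin{thebibliography}{AST2}

\bibitem[AJ]{AJ} J.-Ph. Anker, L. Ji, \emph{Heat kernel and Green function estimates on noncompact symmetric spaces}, Geom. Funct. Anal. 9 (1999), 1035--1091.

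\bibitem[AO]{AO} J.-Ph. Anker, P. Ostellari, \emph{The heat kernel on noncompact symmetric spaces}, Amer. Math. Soc. Transl. Ser. 2, 210 (2003), 27--46.

\bibitem[AST1]{AST1} J.-Ph. Anker, B. Schapira, B. Trojan, \emph{Heat kernel and Green function estimates on affine buildings of type $\tilde A_r$}, arXiv:math/0612385.

\bibitem[AST2]{AST2} J.-Ph. Anker, B. Schapira, B. Trojan, \emph{Sharp estimates for distinguished random walks on affine buildings of type $\tilde A_r$}, Indag. Math. 36 (2025), 383--412.

\bibitem[L]{L} S. Lalley, \emph{Saddlepoint approximations and space-time Martin boundary for nearest neighbor random walk on a homogeneous tree}, J. Theoret. Probab. 4 (1991), 701--723.

\bibitem[M]{M} I. G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. 45 (2000), Art. B45a.

\bibitem[P1]{P1} J. Parkinson, \emph{Buildings and Hecke algebras}, J. Algebra 297 (2006), 1--49.

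\bibitem[P2]{P2} J. Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. 253 (2006), 571--606.

\bibitem[Pa]{Pa} A. Parreau, \emph{Immeubles affines: construction par les normes et \'etude des isom\'etries}, Contemp. Math. 262 (2000), 263--302.

\bibitem[Ra]{Ra} A. Ram, \emph{Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux}, Pure Appl. Math. Q. 2 (2006), 963--1013.

\bibitem[S]{S} C. Schwer, \emph{Galleries, Hall--Littlewood polynomials, and structure constants of the spherical Hecke algebra}, Int. Math. Res. Not. (2006), Art. ID 75395.

\bibitem[Ti]{Ti} J. Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974.

\bibitem[T]{T} B. Trojan, \emph{Asymptotic behavior of heat kernels and Green functions on affine buildings}, J. Eur. Math. Soc. 27 (2025), 4649--4703.

\end{thebibliography}

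\end{document}
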